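\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Var}{\operatorname{Var}}

\title{Sharp Berry--Esseen and local limit theorems\\ for mapping class groups and $\Out(F_N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the speed of convergence in Horbez's central limit theorems for lengths of curves under random mapping classes, and of conjugacy classes under random outer automorphisms of a free group. For a nonelementary measure with finite second moment, the error is $O(n^{-1/2})$ if and only if the third moment is finite, and there is a similar characterization of every slower polynomial rate. Curves need not be simple, and conjugacy classes need not be primitive. We also prove a local limit theorem under the second moment condition, assuming non-arithmeticity in the case of $\Out(F_N)$. The proofs rest on a general criterion involving cross-ratios, which also gives the sharp rate for all nonelementary actions on hyperbolic spaces.
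\end{abstract}

\tableofcontents

\section*{Introduction}

For sums of independent copies of a normalized real variable $\xi$, the error in the central limit theorem is at most a constant times $\E[\xi^2\min(1,|\xi|/\sqrt n)]$, see \cite[Chapter V]{Pet75}. Ibragimov \cite{Ibr66} characterized the laws for which it is $O(n^{-\delta/2})$. For products of random matrices, Le Page \cite{LP82} obtained the rate $n^{-1/2}$ under an exponential moment condition, and Benoist--Quint \cite{BQ16} proved the central limit theorem with a second moment. The rate $n^{-1/2}$ was later reached with four moments \cite{CDMP23}, with three moments in $SL_2(\mathbb C)$ \cite{DKW}, and recently with three moments in every dimension by Cai--Shao--Xiao--Zhang \cite{CSXZ}.

For mapping class groups and $\Out(F_N)$, Horbez \cite{Hor18} proved central limit theorems, under a second moment condition, for the lengths of simple closed curves and of primitive conjugacy classes. Mathieu--Sisto \cite{MS20} developed an approach through deviation inequalities. Choi \cite{Cho21,Cho22a,Cho22b} treated displacements and translation lengths, and added a converse and a law of the iterated logarithm. If our recollection is right, an early version of \cite{Cho22a} also gave an error of order $n^{-1/5}$ for the displacement under a third moment condition. We know of no earlier result giving the optimal rate, or a local limit theorem for lengths, in these groups.

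Throughout, $\mu$ is a probability measure on a countable group, $\Gamma$ is the semigroup generated by its support, $\Phi_n$ has law $\mu^{*n}$, and $\mathcal N$ is the standard normal distribution function.

\paragraph*{Limit theorems on mapping class groups.}
Let $S$ be a closed, connected, oriented surface with a hyperbolic metric $\rho$. As in \cite{Hor18}, a measure $\mu$ on $\Mod(S)$ is \emph{nonelementary} if $\Gamma$ is a group containing two independent pseudo-Anosov elements. Moments refer to $\kappa(\Phi):=1+d_{\mathcal T}(\Phi.\rho,\rho)$, where $d_{\mathcal T}$ is the Teichm\"uller metric. The drift $\lambda$ for this metric is positive \cite{Kar14}. Set
\[
\omega(s):=\int\kappa^2\min(1,\kappa/s)\,d\mu .
\]
If $\mu$ has a finite moment of order $2+\delta$, with $0<\delta\le1$, then $\omega(s)=O(s^{-\delta})$.

\begin{theo}\label{mod}
Let $\mu$ be a nonelementary probability measure on $\Mod(S)$ with finite second moment. There are $\sigma,C>0$ with the following properties. For a homotopically nontrivial closed curve $c$, or more generally a nonzero geodesic current, let
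\[
Y_n(c):=\log\frac{l_\rho(\Phi_n(c))}{l_\rho(c)}-n\lambda,\qquad
\Delta_n(c):=\sup_{x\in\R}\big|\P[Y_n(c)\le x\sigma\sqrt n]-\mathcal N(x)\big|.
\]
\begin{enumerate}
\item[(i)] For all $c$ and all $n\ge1$, one has $\Delta_n(c)\le C\omega(\sqrt n)$.
\item[(ii)] For every $c$ and $0<\delta\le1$, one has $\Delta_n(c)=O(n^{-\delta/2})$ if and only if $\omega(s)=O(s^{-\delta})$. In particular, $\Delta_n(c)=O(n^{-1/2})$ if and only if $\mu$ has finite third moment.
\item[(iii)] For every $h\in C_c(\R)$, uniformly in $c$ and in $x\in\R$,
\[
\sigma\sqrt{2\pi n}\;\E\, h(Y_n(c)-x)-e^{-x^2/(2\sigma^2n)}\int_\R h\ \longrightarrow\ 0 .
\]
\end{enumerate}
\end{theo}

Since $\omega(s)\to0$, assertion (i) contains the central limit theorem. Division by $l_\rho(c)$ is needed for uniformity; for a fixed curve it changes $\Delta_n(c)$ by $O(n^{-1/2})$. Nonelementarity cannot be dropped: the simple random walk on the cyclic group generated by a pseudo-Anosov element has a non-Gaussian limit law.

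\paragraph*{Limit theorems on $\Out(F_N)$.}
Let $N\ge2$, and write $\|w\|$ for the cyclically reduced length of $w\in F_N$ in a fixed basis. Now $\mu$ is \emph{nonelementary} if $\Gamma$ is a group containing two independent fully irreducible elements; this is equivalent to the definition in \cite[Section 4.1]{Hor18}. We define $\kappa$, $\omega$ and the drift $\lambda$ using $d_{CV_N}(\Phi.o,o)$, where $d_{CV_N}$ is the Lipschitz metric on outer space. Again $\lambda>0$ \cite{Hor16}.

Call $\Gamma$ \emph{geometric} if it is induced by homeomorphisms of a compact, possibly nonorientable, surface $\Sigma$ with one boundary component and $\pi_1\Sigma=F_N$. In that case the \emph{peripheral} classes, namely the powers of the boundary, have constant length under $\Gamma$. They are the only exceptions.

\begin{theo}\label{out}
Let $\mu$ be a nonelementary probability measure on $\Out(F_N)$ with finite second moment. If $\Gamma$ is not geometric, let $\mathcal W$ be the set of all nontrivial conjugacy classes. Otherwise, fix any $q\ge0$, and let $\mathcal W$ consist of the primitive classes and the nonperipheral classes with self-intersection number at most $q$.

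Then assertions (i) and (ii) of Theorem \ref{mod} hold for
\[
Y_n(w):=\log\frac{\|\Phi_n(w)\|}{\|w\|}-n\lambda,\qquad w\in\mathcal W,
\]
with $\sigma>0$ independent of $q$. Assertion (iii) also holds if $\Gamma$ has finite index in $\Out(F_N)$, or if the logarithms of the stretch factors of its fully irreducible elements generate a dense subgroup of $\R$.
\end{theo}

In both theorems, (i) and (ii) also hold for the displacement in the corresponding space. In Theorem \ref{out}, we do not know whether the additional hypothesis for (iii) can be removed. The dependence of $C$ on $q$ cannot be removed, as one sees by multiplying a fixed word by large powers of the boundary.

\paragraph*{Strategy of proofs.}
Let a countable group $G$ act on the right on a set $A$ and on the left on a set $B$. Let $F:A\times B\to\R$ satisfy $F(ag,b)=F(a,gb)$, and fix $a_0,b_0$ with $F(a_0,b_0)=0$. One should think of $F(a,b)$ as the logarithm of the length of the curve $b$ in the metric $a$. Write
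\begin{gather*}
f(a):=F(a,b_0),\qquad f(b):=F(a_0,b),\qquad f(g):=F(a_0g,b_0),\\
[a,a';b,b']:=F(a,b)-F(a,b')-F(a',b)+F(a',b').
\end{gather*}
We call $[ag,a'g;b,b']$ a \emph{cross-ratio across $g$}. Let $Z_n:=X_1\cdots X_n$, where the $X_i$ are independent with law $\mu$. Consider the following hypotheses, in which $K\ge1$ is a constant.
\begin{itemize}
\item \textbf{(H1)} $F(a,b)\le f(a)+f(b)+K$ for all $a,b$, and $g\mapsto f(g^{\pm1})$ belong to $L^2(\mu)$.
\item \textbf{(H2)} $\P\big[\,|[aZ_n,a'Z_n;b,b']|>K\big]\le Ke^{-n/K}$ for all $a,a',b,b'$ and all $n$.
\end{itemize}
By (H1) and subadditivity, $\lambda:=\lim\E f(Z_n)/n$ exists in $\R$. Put
\[
\ell(g):=K+|\lambda|+\max(|f(g)|,|f(g^{-1})|),
\]
and define $\omega$ with $\ell$ in place of $\kappa$. A real number $\tau$ is a \emph{period} if there are integers $k_j$ and elements $g_j,g'_j\in\supp\mu^{*k_j}$ such that $f(ug_jv)-f(ug'_jv)\to\tau$ for all $u,v\in\Gamma$.
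\begin{itemize}
\item \textbf{(H3)} $f\ge c\,\ell-C$ on $G$, for some $c,C>0$.
\item \textbf{(H4)} The periods generate a dense subgroup of $\R$, and for every $\epsilon>0$ there is $K_\epsilon>0$ such that $\P\big[\,|[aZ_n,a'Z_n;b,b']|>\epsilon\big]\le K_\epsilon e^{-n/K_\epsilon}$ for all $a,a',b,b',n$.
\end{itemize}

\begin{theo}\label{gen}
Assume (H1) and (H2). Then $\sigma^2:=\lim\Var f(Z_n)/n$ exists, and it is positive if $e\in\Gamma$ and $\lambda\ne0$. Suppose that $\sigma>0$, and let
\[
Y_n^{a,b}:=F(aZ_n,b)-f(a)-f(b)-n\lambda .
\]
These variables satisfy assertion (i) of Theorem \ref{mod}, with $(a,b)\in A\times B$ in place of $c$. They satisfy (ii) if (H3) holds, and (iii) if (H4) holds.
\end{theo}

The function $f(Z_n)$ is additive only up to errors of order one. Repeated halving of the time interval accumulates one error per scale, and so loses a factor $\log n$. We instead stop the walk at an independent geometric time and split it at its maximum. This gives an approximate form of the Wiener--Hopf factorization \cite[Chapter XVIII]{Fel71}, from which we recover the characteristic function at deterministic times. The same identities contain the overshoots above the running maximum. These detect the third moment, and give the converse.

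\paragraph*{Structure of the paper.}
Section \ref{s1} proves Theorem \ref{gen}. Section \ref{s2} derives the cross-ratio estimates from north--south dynamics, and treats hyperbolic spaces. Theorems \ref{mod} and \ref{out} are proved in Sections \ref{s3} and \ref{s4}.

\section{Limit theorems from cross-ratio estimates}\label{s1}

We assume (H1) and (H2) throughout this section. The positive constants $c,C$, and those implied by $O(\cdot)$, may change from line to line. They never depend on points of $A$ or $B$.

\subsection{Defects of additivity}

Let $\mathcal F_j$ be the $\sigma$-algebra generated by $X_1,\dots,X_j$, and let $\ell_j:=\ell(X_j)$. Inside an expectation, $\ell$ denotes a variable with the law of $\ell_1$. Set
\[
Z_{j,k}:=X_{j+1}\cdots X_k,\qquad Y_{j,k}:=f(Z_{j,k})-(k-j)\lambda,\qquad Y_k:=Y_{0,k}.
\]
Applying (H1) with $g$ and with $g^{-1}$ gives
\begin{equation}\label{lip}
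|f(ag)-f(a)|+|\lambda|\le\ell(g),\qquad |f(gb)-f(b)|+|\lambda|\le\ell(g).
\end{equation}
Let $\Psi^a_k:=f(aZ_k)-f(a)-f(Z_k)$ and $D^a_n:=\max_{k\le n}|\Psi^a_k|$.

\begin{lemma}\label{defect}
For all $a\in A$ and $n\ge1$, there is a random index $\upsilon\in\{1,\dots,n\}$ such that
\[
D_n^a\le4\upsilon\max_{j\le\upsilon}\ell_j,\qquad
\P[\upsilon=i\mid X_j,X_{i+1},\dots,X_n]\le Ce^{-ci}\quad(1\le j\le i\le n).
\]
Consequently, for every nondecreasing $\chi\ge0$,
\begin{equation}\label{dom}
\E\chi(D_n^a)\le C\sum_{i\ge1}ie^{-ci}\,\E\chi(4i\ell).
\end{equation}
In particular $\|D^a_n\|_2\le C$.
\end{lemma}

\begin{proof}
Let $\upsilon$ be the least $i\ge1$ such that $|\Psi^a_n-\Psi^a_k|\le K$ for all $k\in[i,n]$. By \eqref{lip}, $|\Psi_k^a|\le2(\ell_1+\dots+\ell_k)$. Hence $D_n^a\le2(\ell_1+\dots+\ell_\upsilon)+2K$, which gives the first bound. If $\upsilon=i\ge2$, then
\[
\Psi^a_n-\Psi^a_{i-1}=[aZ_{i-1},a_0Z_{i-1};Z_{i-1,n}b_0,b_0]
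\]
exceeds $K$ in absolute value. The set $\{1,\dots,i-1\}\smallsetminus\{j\}$ contains an interval with at least $(i-2)/2$ elements. Once all increments outside this interval are fixed, the displayed quantity is a cross-ratio across the product of the increments inside it, so (H2) gives the second bound. Summing over $i$ and over the index $j\le i$ maximizing $\ell_j$ gives \eqref{dom}.
\end{proof}

Taking $a=a_0Z_j$, we obtain
\begin{equation}\label{add}
Y_{j+k}=Y_j+Y_{j,j+k}+\Psi_{j,k},\qquad \E\big[\sup\nolimits_k\Psi_{j,k}^2\mid\mathcal F_j\big]\le C .
\end{equation}
The proof used only \eqref{lip} and (H2), which are unaffected by exchanging $A$ with $B$ and reversing products. So $\|f(Z_nb)-f(Z_n)-f(b)\|_2\le C$ as well. Therefore the variable $\tilde Y_n^{a,b}:=Y_n^{a,b}-[aZ_n,a_0Z_n;b,b_0]$ satisfies
\begin{equation}\label{tilde}
\|\tilde Y_n^{a,b}-Y_n\|_2\le C .
\end{equation}
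The next lemma and its proof are essentially due to Mathieu--Sisto \cite{MS20}.

\begin{lemma}\label{clt}
One has $\E Y_n=O(1)$ and $\|Y_n\|_2=\sigma\sqrt n+O(1)$ for some $\sigma\ge0$. The variables $Y_n/\sqrt n$ converge in law to a centered Gaussian of variance $\sigma^2$, and the variables $\max_{k\le n}Y_k^2/n$ are uniformly integrable. If $e\in\Gamma$ and $\lambda\neq0$, then $\sigma>0$.
\end{lemma}

\begin{proof}
By \eqref{add}, the sequence $\E Y_n$ is additive up to a bounded error. As it is $o(n)$, it is bounded. It follows that $\E[Y_n\mid\mathcal F_j]=Y_j+O(1)$ for $j\le n$.

For each $j\le k$, the variable $Y_{km}-\sum_{i=1}^kY_{(i-1)m,im}$ is at bounded $L^2$-distance from a variable that does not depend on the $j$th block of $m$ increments. By the Efron--Stein inequality, its variance is at most $Ck$. Thus $\sigma_n:=(\Var Y_n/n)^{1/2}$ satisfies $|\sigma_{km}-\sigma_m|\le C/\sqrt m$. Exchanging $k$ and $m$ shows that $\sigma_m$ converges to some $\sigma$, with $|\sigma_m-\sigma|\le C/\sqrt m$. The same approximation by independent sums, with $k\to\infty$ and then $m\to\infty$, gives convergence in law.

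Since second moments converge too, $Y_n^2/n$ is uniformly integrable. Doob's $L^2$ inequality, applied to $\E[(|Y_n|-y\sqrt n)_+\mid\mathcal F_k]$ with $y$ large, extends this to the maximum.

Finally, suppose that $e\in\Gamma$ and $\lambda\ne0$. Choose $k$ with $\mu^{*k}(e)>0$ and $k|\lambda|$ large. The martingale $(\E[Y_n\mid\mathcal F_{jk}])_j$ has an increment of size at least $1$ whenever $Z_{(j-1)k,jk}=e$. Hence $\Var Y_n\ge\lfloor n/k\rfloor\mu^{*k}(e)$.
\end{proof}

From now on we assume that $\sigma>0$.

\subsection{Splitting at the maximum}

Let $s\ge1$. Note that $\omega(s)$ decreases to $0$, and that $s\omega(s)$ is nondecreasing and at least $1$. Let $T\ge0$ be an integer variable independent of the walk, with $\P[T\ge k]=(1+s^{-2})^{-k}$, so that $\E T=s^2$. Define
\begin{gather*}
U_k:=\max_{0\le j\le k}Y_j,\qquad W_k:=U_k-Y_k,\qquad U:=U_T,\qquad W:=W_T,\qquad u:=\E U,\\
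J:=\E\sum_{k=1}^T(U_k-U_{k-1})^2=s^2\,\E(U_{T+1}-U_T)^2 .
\end{gather*}
Lemma \ref{clt} gives $u\le Cs$, $\E Y_T=O(1)$ and $\E Y_T^2=\sigma^2s^2+O(s)$.

The \emph{mirror process} is $\check Y_k:=k\lambda-f(X_k\cdots X_1)$, and we define $\check U,\check W,\check u,\check J$ from it in the same way. Its steps are also bounded by $\ell_k$, and it satisfies the analogues of \eqref{add} and Lemma \ref{clt}. So the next two lemmas apply to it as well.

\begin{lemma}\label{small}
One has $\P[W\le r]\le Cr/s$ for all $r\ge1$, and $J\le Cs^2\omega(s)$.
\end{lemma}

\begin{proof}
Let $e_k:=\E[U_k-U_{k-1}]$. Then $u=\sum_k\P[T\ge k]e_k$ and $\E[U_{T+m}-U_T]=\sum_k\P[k-m\le T<k]e_k$. For $m\le s^2$, the ratio $\P[k-m\le T<k]/\P[T\ge k]$ is at most $2m/s^2$, and it is at least $m/s^2$ when $k\ge m$. Hence
\begin{equation}\label{gain}
\frac m{s^2}(u-\E U_m)\le\E[U_{T+m}-U_T]\le\frac{2m}{s^2}u\qquad(m\le s^2).
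\end{equation}
Take $m=\lceil C_1r^2\rceil$ with $C_1$ large. We may assume $m\le s^2$, as otherwise the first claim is trivial. On $\{W\le r\}$, the expectation of $U_{T+m}-U_T$ given $T,X_1,\dots,X_T$ is at least $\E(Y_m)_+-C-r\ge r$, by \eqref{add} and Lemma \ref{clt}. So \eqref{gain} gives $r\,\P[W\le r]\le Cr^2/s$. The second claim follows because $U_{T+1}-U_T\le\ell_{T+1}\one_{W\le\ell_{T+1}}$ and $\ell_{T+1}$ is independent of $W$.
\end{proof}

\begin{lemma}\label{renewal}
For every $C^2$ function $h:\R\to\mathbb C$ with bounded second derivative,
\begin{align}
\E h(Y_T)-\E h(-W)&=u\,\E h'(Y_T)+O\big(\|h''\|_\infty(J+s)\big),\label{r1}\\
\E h(U)-h(0)&=u\,\E h'(U)+O\big(\|h''\|_\infty(J+s)\big).\label{r2}
\end{align}
Moreover,
\begin{equation}\label{r3}
\sigma^2s^2=\E W^2+J+O(s),\qquad \E U^2=2u^2+J+O(s).
\end{equation}
\end{lemma}

\begin{proof}
For $x\ge0$, let $\tau_x$ be the first $k$ with $Y_k>x$, and let $o_x:=Y_{\tau_x}-x$ be the overshoot. The left sides of \eqref{r1} and \eqref{r2} are
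\[
\int_0^\infty\E[h'(Y_T-x);\tau_x\le T]\,dx\qquad\text{and}\qquad\int_0^\infty\E[h'(U-x);\tau_x\le T]\,dx .
\]
Condition on $\tau_x\le T$ and on the walk up to time $\tau_x$. The remaining time and increments form a fresh copy of $(T,X_1,X_2,\dots)$. By \eqref{add},
\[
Y_T-x=Y'+o_x+\epsilon_1,\qquad U-x=U'+o_x+\epsilon_2,
\]
where $(Y',U')$ is a fresh copy of $(Y_T,U)$, and $|\epsilon_1|,|\epsilon_2|$ have bounded conditional expectations. Now
\[
\int_0^\infty\P[\tau_x\le T]\,dx=u,\qquad\int_0^\infty\E[o_x;\tau_x\le T]\,dx=J/2,
\]
the second equality because $o_x=U_k-x$ for $x\in[U_{k-1},U_k)$. This proves \eqref{r1} and \eqref{r2}. For $h(x)=x^2$ the overshoot contributes exactly $J$, which gives \eqref{r3}.
\end{proof}

For a sum of independent variables, $W$ and $\check U$ have the same law. Here is the substitute for this duality.

\begin{lemma}\label{dual}
The variable $V:=\max_{j\le T}(-Y_{j,T})$ has the law of $\check U$. It satisfies $V\le W+K$ and $\|W-V\|_2\le Cs\omega(s)$.
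\end{lemma}

\begin{proof}
Reversing the order of $X_1,\dots,X_T$ shows that $(V,V+Y_T)$ has the law of $(\check U,\check W)$. By (H1), $Y_T\le Y_j+Y_{j,T}+K$ for all $j\le T$. Thus $V+Y_T\le U+K$, that is, $V\le W+K$. Lemma \ref{small} for the mirror process then gives
\begin{equation}\label{persist}
\P[U\le r]\le\P[\check W\le r+K]\le Cr/s\qquad(r\ge1).
\end{equation}

We claim that $\E[(D^a_T)^2;U\le D^a_T]\le C\omega(s)$ for all $a$. Apply Lemma \ref{defect} conditionally on $T\ge1$. Suppose that $\upsilon=i$, that $j\le i$ maximizes $\ell_j$, and that $U\le D_T^a$. Then $D^a_T\le4i\ell_j$, and \eqref{lip} gives
\[
U^{(i)}:=\max_{i\le k\le T}Y_{i,k}\le U+i\ell_j\le5i\ell_j .
\]
The variable $U^{(i)}$ depends only on $T$ and the increments after time $i$. Given $T\ge i$, it has the law of $U$ and is independent of $\ell_j$. By Lemma \ref{defect} and \eqref{persist}, the expectation in the claim is at most
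\[
C\sum_{i\ge1}\sum_{j\le i}i^2e^{-ci}\,\E\big[\ell_j^2;\,T\ge i,\ U^{(i)}\le5i\ell_j\big]\le C\sum_{i\ge1}i^4e^{-ci}\omega(s),
\]
as required.

Suppose now that the maximum $U$ is attained at time $j$. Then $W_j=0$. Also, by \eqref{add}, $Y_{j,j+k}\le|\Psi_{j,k}|$ for $k\le T-j$, and $W\le V+|\Psi_{j,T-j}|$. Condition on $\mathcal F_j$ and on $T\ge j$, and apply the claim with $a=a_0Z_j$. Summing over $j$ gives
\[
\E(W-V)_+^2\le C\omega(s)\sum_{j\ge0}\P[T\ge j,\,W_j=0]=C\omega(s)(s^2+1)\,\P[W=0]\le Cs\omega(s).
\]
Since $s\omega(s)\ge1$ and $V\le W+K$, the lemma follows.
\end{proof}

Lemmas \ref{small} and \ref{dual}, together with \eqref{r3} for both processes, give
\[
\sigma^2s^2=\E V^2+O(s^2\omega(s))=2\check u^2+O(s^2\omega(s)).
\]
They also give $u=\E W+O(1)=\check u+O(s\omega(s))$. Hence
\begin{equation}\label{means}
u=\sigma s/\sqrt2+O(s\omega(s)),\qquad \check u=\sigma s/\sqrt2+O(s\omega(s)).
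\end{equation}

\begin{prop}\label{char}
There are $t_0\in(0,1]$ and a continuous function $z(t)$, defined for $0<|t|\le t_0$, such that
\[
z(t)=1-\sigma^2t^2/2+O\big(t^2\omega(1/|t|)\big),\qquad|z(t)|\le1-ct^2,
\]
and $\big|\E e^{it\tilde Y^{a,b}_n}-z(t)^n\big|\le C|t|$ for all $a,b,n$.
\end{prop}

\begin{proof}
Take $s=1/|t|$, and let $R_n:=\E e^{itY_{n+T}}$. Use \eqref{r1} with $h(x)=e^{itx}$, and the mirror version of \eqref{r2} with $h(x)=e^{-itx}$:
\[
(1-itu)R_0=\E e^{-itW}+O(\omega(s)),\qquad(1+it\check u)\,\E e^{-itV}=1+O(\omega(s)).
\]
By Lemma \ref{dual}, the two expectations differ by $O(\omega(s))$. With \eqref{means}, this gives $1/R_0=1+\sigma^2/2+O(\omega(s))$ for small $t$. So $z:=1+t^2(1-1/R_0)$ satisfies the first two estimates.

Let $p_n:=\E e^{itY_n}$. By \eqref{add}, $R_n=R_0p_n+O(|t|)$. Conditioning on whether $T=0$ gives $(1+t^2)R_n=t^2p_n+R_{n+1}$. Therefore
\[
R_{n+1}=zR_n+O(|t|^3).
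\]
Since $|z|\le1-ct^2$, summing a geometric series yields $R_n=z^nR_0+O(|t|)$. Thus $p_n=z^n+O(|t|)$, and we conclude by \eqref{tilde}.
\end{proof}

\subsection{The Berry--Esseen bound}\label{sbe}

The error $C|t|$ in Proposition \ref{char} does not decay with $n$. We improve it by cutting the walk into conditionally independent pieces.

Let $n\ge5$ and $m:=\lfloor n/5\rfloor$. Write $Z_n=P_1Q_1P_2Q_2P_3$, where each $P_i$ is a product of $m$ consecutive increments and $Q_i$ is a product of $m_i\ge m$ of them. Let $\xi_1,\xi_2,\xi_3$ be the variable $\tilde Y_m$ computed from $P_1,P_2,P_3$, with respective endpoints
\[
(a,Q_1b_0),\qquad(a_0Q_1,Q_2b_0),\qquad(a_0Q_2,b).
\]
Set $\zeta_i:=f(Q_i)-m_i\lambda$ and $\Xi:=\xi_1+\xi_2+\xi_3+\zeta_1+\zeta_2$. Apply the identity
\begin{equation}\label{cut}
F(a'g,b')=f(a'g)+f(gb')-f(g)+[a'g,a_0g;b',b_0]
\end{equation}
first with $g=Q_1,Q_2$ and then with $g=P_1,P_2,P_3$. It shows that $Y_n^{a,b}-\Xi$ is a sum of five cross-ratios, one across each block. We can apply (H2) to each of them by conditioning on the other blocks. So, outside an event of probability $Ce^{-cn}$, both $Y_n^{a,b}$ and $\tilde Y_n^{a,b}$ are within $6K$ of $\Xi$.

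Given $Q_1,Q_2$, the $\xi_i$ are independent. Let $\varphi_i$ be their conditional characteristic functions, so that $\Xi$ has characteristic function $\varphi=\E[e^{it(\zeta_1+\zeta_2)}\varphi_1\varphi_2\varphi_3]$. For $0<|t|\le t_0$, Proposition \ref{char} gives
\[
|\varphi_1\varphi_2\varphi_3-z^{3m}|\le C|t|\,(|\varphi_2\varphi_3|+|z|^m),\qquad\E e^{it(\zeta_1+\zeta_2)}=z^{n-3m}+O(|t|).
\]
Hence
\begin{equation}\label{phi}
|\varphi(t)-z(t)^n|\le C|t|\,\big(e^{-cnt^2}+\E|\varphi_2(t)\varphi_3(t)|\big).
\end{equation}
Also, since $\omega(1/|t|)\le(1+|t|\sqrt n)\,\omega(\sqrt n)$,
\begin{equation}\label{gauss}
|z(t)^n-e^{-n\sigma^2t^2/2}|\le Cnt^2(1+|t|\sqrt n)\,e^{-cnt^2}\omega(\sqrt n).
\end{equation}
Let $I_n(\theta):=\sup_{a,b}\int_{-\theta}^\theta|\E e^{it\tilde Y_n^{a,b}}|^2dt$. By Cauchy--Schwarz, $\int_{-\theta}^\theta\E|\varphi_2\varphi_3|\le I_m(\theta)$. We bound this quantity by a recursion on concentration functions; a recursion of this kind also appears in \cite{CSXZ}.

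\begin{lemma}\label{conc}
For every $\theta>0$, there is $C_\theta$ such that $I_n(\theta)\le C_\theta/\sqrt n$ for all $n\ge1$.
\end{lemma}

\begin{proof}
For a real variable $\xi$, let $\mathcal Q(\xi,r):=\sup_x\P[|\xi-x|\le r]$. Esseen's inequalities \cite{Ess68} state that, with absolute constants,
\begin{equation}\label{ess}
c\int_{-\theta}^\theta|\E e^{it\xi}|^2dt\le\theta\,\mathcal Q(\xi,1/\theta)\le C\int_{-\theta}^\theta|\E e^{it\xi}|\,dt .
\end{equation}
For $\theta\le\min(t_0,1/(6K))$, we deduce from \eqref{phi} that
\[
\theta\,\mathcal Q(\tilde Y^{a,b}_n,1/\theta)\le2\theta\,\mathcal Q(\Xi,1/\theta)+Ce^{-cn}\le C/\sqrt n+C\theta I_m(\theta),
\]
with $C$ independent of $\theta$. Hence $\sqrt n\,I_n(\theta)\le C+C\theta\sqrt m\,I_m(\theta)$. Fix $\theta=\theta_0$ so small that $C\theta_0\le1/2$. By induction, $\sqrt n\,I_n(\theta_0)$ is bounded. The last display then bounds $\sqrt n\,\mathcal Q(\tilde Y_n^{a,b},1/\theta_0)$, and \eqref{ess} gives the lemma for all larger $\theta$.
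\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}(i)]
By the smoothing inequality \cite[Chapter V]{Pet75}, followed by \eqref{phi}, \eqref{gauss} and Lemma \ref{conc},
\[
\sup_x\big|\P[\Xi\le x\sigma\sqrt n]-\mathcal N(x)\big|\le C\int_{-t_0}^{t_0}\frac{|\varphi(t)-e^{-n\sigma^2t^2/2}|}{|t|}\,dt+\frac C{\sqrt n}\le C\omega(\sqrt n).
\]
Replacing $\Xi$ by $Y_n^{a,b}$ costs $O(n^{-1/2})$, and $n^{-1/2}\le\omega(\sqrt n)$.
\end{proof}

\subsection{Necessity of the moment condition}

We return to the geometric time $T$ of mean $s^2$. For $g\in G$, let $\Theta_g:=f(Z_Tg)-f(Z_T)-f(g)$. Define $\check\Theta_g$ in the same way, with all products reversed.

\begin{lemma}\label{decouple}
For every $\epsilon\in(0,1)$, there is $r_0$ such that for all $r\ge r_0$, $s\ge1$ and $g\in G$,
\[
\P[W\le r,\ |\Theta_g|>\epsilon r]\le\epsilon\min(1,r/s).
\]
The same holds for $\check W$ and $\check\Theta_g$.
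\end{lemma}

\begin{proof}
Since $\|\Theta_g\|_2\le C$, Chebyshev's inequality handles the case $r\ge s$. Assume that $3K/\epsilon\le r<s$, and fix an integer $m$. Then $\P[T<m]\le m/s^2\le(m/r^2)(r/s)$.

Given $T\ge m$, the time $T-m$ has the law of $T$. Let $L$ be the sum of $\ell$ over the last $m$ increments. By \eqref{lip}, $W_{T-m}\le W+L$, and $\Theta_g$ is within $2L$ of $[a_0Z_T,a_0Z_{T-m,T};gb_0,b_0]$. If the event in the lemma occurs and $L\le\epsilon r/3$, then $W_{T-m}\le2r$ and this cross-ratio exceeds $K$ in absolute value. The last $m$ increments are independent of $T$ and of the earlier ones. So by (H2) and Lemma \ref{small}, the event has probability at most
\[
C\big(m/r^2+e^{-m/K}+\E[1+L;\,L>\epsilon r/3]\big)\,r/s .
\]
Choose $m$ large, and then $r_0$. The proof for the mirror process is identical.
\end{proof}

\begin{lemma}\label{lower}
For all sufficiently large $r$ and $s$, one has $\P[W\le r]\ge c\min(1,r/s)$.
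\end{lemma}

\begin{proof}
By \eqref{gain} and \eqref{means}, there are $c_1,c_2>0$ such that $\E[U_{T+m}-U_T]\ge c_1m/s$ when $s$ is large and $m\le c_2s^2$. Let $U':=\max_{k\le m}Y_{T,T+k}$, which is a copy of $U_m$ independent of $W$, and let $D:=\max_{k\le m}|\Psi_{T,k}|$. Then
\[
U_{T+m}-U_T\le(U'+D-W)_+\le(U'+D)\one_{W\le r}+2U'\one_{r<W\le2U'}+2D\one_{W\le2D}.
\]
Take expectations and use Lemma \ref{small}. For the last term, first apply \eqref{dom} conditionally on $T,X_1,\dots,X_T$, with $\chi(y)=2y\one_{2y\ge W}$. This gives
\[
c_1m/s\le C\sqrt m\,\P[W\le r]+\frac Cs\big(\E[U_m^2;2U_m>r]+1\big).
\]
Put $r=\Lambda\sqrt m$. By uniform integrability, we can fix $\Lambda$ and $m_0$ so that the last term is at most $c_1m/(2s)$ for $m\ge m_0$. Thus $\P[W\le\Lambda\sqrt m]\ge c\sqrt m/s$ for $m_0\le m\le c_2s^2$. The lemma follows by monotonicity in $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}(ii)]
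We first compare $J$ and $\check J$ with $\omega$, for large $s$. By (H3), there is $\gamma\in(0,1)$ such that $f(g)-\lambda\ge3\gamma\ell(g)$ whenever $\ell(g)$ is large. Condition on $X_{T+1}=g$ for such a $g$. Then
\[
Y_{T+1}-Y_T=f(g)-\lambda+\Theta_g,\qquad\check Y_{T+1}-\check Y_T=-(f(g)-\lambda)-\check\Theta_g .
\]
If $W$ and $|\Theta_g|$ are both at most $\gamma\ell(g)$, then $U_{T+1}-U_T\ge\gamma\ell(g)$. By Lemmas \ref{decouple} and \ref{lower}, this has probability at least $c\min(1,\ell(g)/s)$. In contrast, the mirror maximum increases by at most $\ell(g)$, and does so only if $\check W\le\ell(g)$ and $|\check\Theta_g|>3\gamma\ell(g)$; we apply Lemma \ref{decouple} to this event. Elements with bounded $\ell(g)$ contribute $O(s)$ to $s^2\omega(s)$ and to $\check J$. Hence, for every $\epsilon>0$,
\begin{equation}\label{JJ}
J\ge cs^2\omega(s)-Cs,\qquad\check J\le\epsilon s^2\omega(s)+C_\epsilon s .
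\end{equation}

Fix $(a,b)$, and let $\Delta_n$ be the corresponding error, with $\Delta_0:=1$. Put $\eta:=1/s+\E\Delta_T$. We can write $T=\lfloor\mathcal E/\log(1+s^{-2})\rfloor$ with $\mathcal E$ exponential of mean one, and then $|\sqrt T-s\sqrt{\mathcal E}|\le\sqrt{1+\mathcal E}$. The product of $\sigma\sqrt{\mathcal E}$ with an independent standard Gaussian has density $e^{-|x|/\beta}/(2\beta)$, where $\beta:=\sigma/\sqrt2$. The variable $\check Y_T$ has the law of $-Y_T$, and \eqref{tilde} and (H2) allow us to replace $Y_T$ by $Y_T^{a,b}$. So for each fixed $h\in C_c^\infty(\R)$,
\[
\E h(\check Y_T/s)=\frac1{2\beta}\int h(x)e^{-|x|/\beta}dx+O(\eta).
\]
Choose $h\ge0$, nonzero and supported in $(0,\infty)$. Then $h(-\check W/s)=0$, and $\int h'e^{-x/\beta}=\beta^{-1}\int he^{-x/\beta}$. The mirror version of \eqref{r1}, applied to $h(\cdot/s)$, therefore gives
\[
\check u/(\beta s)=1+O(\eta+\check J/s^2).
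\]
On the other hand, \eqref{r3} and $W\ge V-K$ give
\[
2\beta^2s^2\ge\E V^2+J-Cs\ge2\check u^2+J-Cs .
\]
It follows that $J\le C(s^2\eta+\check J)$. Taking $\epsilon$ small in \eqref{JJ}, we conclude that
\[
\omega(s)\le C\,(1/s+\E\Delta_T).
\]
If $\Delta_n=O(n^{-\delta/2})$ with $0<\delta\le1$, the right side is $O(s^{-\delta})$. The reverse implication is (i). Finally, $s\omega(s)$ increases to $\E\ell^3$, so $\omega(s)=O(1/s)$ exactly when the third moment is finite.
\end{proof}

\subsection{The local limit theorem}

Assume (H4). Let $q_n(t):=\sup_{a,b}|\E e^{itY_n^{a,b}}|$, and define $\tilde q_n$ similarly from $\tilde Y_n^{a,b}$.

\begin{lemma}\label{aper}
The functions $\tilde q_n$ converge to $0$ uniformly on compact subsets of $\R\smallsetminus\{0\}$.
\end{lemma}

\begin{proof}
By (H4), $q_n-\tilde q_n\to0$ locally uniformly. Conditioning on the last increment shows that $q_{n+1}\le q_n$. The decomposition of Section \ref{sbe} and (H4) give $q_n\le\tilde q_m^{\,3}+o(1)$. So $\lim q_n(t)$ is $0$ or $1$.

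Suppose that it is $1$. Let $g,g'\in\supp\mu^{*k}$, and let $P,Q$ be independent with law $\mu^{*n}$. Since $q_{2n+k}(t)=1$, and $PgQ$ and $Pg'Q$ are atoms of $\mu^{*(2n+k)}$, there are deterministic sequences $a_j,b_j$ such that almost surely
\[
\exp\big(it(F(a_jPgQ,b_j)-F(a_jPg'Q,b_j))\big)\longrightarrow1 .
\]
By \eqref{cut}, the difference in the exponent equals $f(PgQ)-f(Pg'Q)$ up to four cross-ratios, each across $P$ or $Q$. Thus (H4) gives
\[
\E\big|e^{it(f(PgQ)-f(Pg'Q))}-1\big|\le\epsilon_n,
\]
where $\epsilon_n\to0$ does not depend on $g,g',k$. By dominated convergence, every period $\tau$ satisfies $|e^{it\tau}-1|\le\epsilon_n$ for all $n$. As the periods generate a dense subgroup, $t=0$.

So $q_n(t)$ decreases to $0$ for $t\ne0$. Each $\tilde q_n$ is Lipschitz, by \eqref{tilde}. Hence, given $\epsilon>0$, each $t\neq0$ has a neighborhood on which some $q_n$ is less than $\epsilon$. Monotonicity and compactness finish the proof.
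\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}(iii)]
Let $0<\epsilon\le t_0\le\theta$. By \eqref{phi}, \eqref{gauss} and Lemma \ref{conc},
\[
\sqrt n\int_{|t|\le\epsilon}|\varphi(t)-e^{-n\sigma^2t^2/2}|\,dt\le C\epsilon+C\omega(\sqrt n).
\]
By Lemmas \ref{conc} and \ref{aper},
\[
\sqrt n\int_{\epsilon\le|t|\le\theta}|\varphi(t)|\,dt\le\sqrt n\,I_m(\theta)\sup_{\epsilon\le|t|\le\theta}\tilde q_m(t)\longrightarrow0 .
\]
Let $n\to\infty$ and then $\epsilon\to0$. Fourier inversion gives (iii) for $\Xi$, uniformly in $a,b,x$, whenever $h$ is continuous, integrable and has compactly supported Fourier transform. Every real $h\in C_c(\R)$ lies between two such functions with arbitrarily close integrals, so (iii) holds for $\Xi$.

Finally, for each $\epsilon>0$, (H4) gives $|Y_n^{a,b}-\Xi|\le\epsilon$ outside an event of exponentially small probability. Apply the result for $\Xi$ to $\sup_{|y|\le\epsilon}h(\cdot+y)$ and $\inf_{|y|\le\epsilon}h(\cdot+y)$, and let $\epsilon\to0$.
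\end{proof}

\section{Cross-ratio estimates from north--south dynamics}\label{s2}

\subsection{A counting argument}

The idea of locating elements of a Schottky set along the walk comes from \cite{BMSS,Gou22,Cho22a}. For cross-ratios, a single well-placed element is enough.

\begin{lemma}\label{schottky}
Let $g_1,\dots,g_5\in\supp\mu^{*m}$. Let $A_1,\dots,A_5\subseteq A$ be pairwise disjoint, and likewise $B_1,\dots,B_5\subseteq B$. Assume that $|[ag_i,a'g_i;b,b']|\le\epsilon$ whenever $a,a'\notin A_i$ and $b,b'\notin B_i$. Then there are $c,C>0$ such that, for all $a,a',b,b',n$,
\[
\P\big[\,|[aZ_n,a'Z_n;b,b']|>\epsilon\big]\le Ce^{-cn}.
\]
\end{lemma}

\begin{proof}
Let $\alpha:=\frac15\min_i\mu^{*m}(g_i)$ and $k:=\lfloor n/m\rfloor$. Enlarge the probability space so that the blocks $Z_{(j-1)m,jm}$, $j\le k$, independently carry at most one label each. Every label $i\in\{1,\dots,5\}$ has probability $\alpha$, and a block labelled $i$ equals $g_i$.

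Say that $a$ \emph{spoils} block $j$ if this block has a label $i$ and $aZ_{(j-1)m}\in A_i$. By disjointness, this has probability at most $\alpha$ given the earlier blocks and labels. Say that $b$ spoils it if it has a label $i$ and $Z_{jm,n}b\in B_i$. This has probability at most $\alpha$ given the later increments and labels.

By Azuma's inequality, outside an event of probability $Ce^{-ck}$, each of $a,a',b,b'$ spoils at most $1.1\alpha k$ blocks, while at least $4.5\alpha k$ blocks are labelled. Some labelled block is then unspoiled. Viewing the cross-ratio as one across that block bounds it by $\epsilon$.
\end{proof}

Any five elements of $\Gamma$ have arbitrarily high powers in the support of a common $\mu^{*m}$. We will use this without further comment.

\subsection{Hyperbolic spaces}

\begin{cor}\label{hyp}
Let $G$ act by isometries on a geodesic Gromov hyperbolic space with basepoint $o$. Assume that $\mu$ has finite second moment, and that $\Gamma$ is a group containing two independent loxodromic elements. Then $d(o,Z_no)-n\lambda$ satisfies assertions (i) and (ii) of Theorem \ref{mod}, with $\kappa(g)=1+d(o,go)$.
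\end{cor}

\begin{proof}
Take $A=B=G$, $a_0=b_0=e$ and $F(a,b)=d(a^{-1}o,bo)$. Then (H1) and (H3) are immediate, and $\lambda>0$ by \cite{Gou22}. Choose five loxodromic elements $\phi_i\in\Gamma$ whose ten fixed points $\phi_i^\pm$ are distinct. Using Gromov products, set
\[
A_i:=\{a:(a^{-1}o|\phi_i^+)_o>R\},\qquad B_i:=\{b:(bo|\phi_i^-)_o>R\}.
\]
For large $R$, each family is pairwise disjoint. As $k\to\infty$, we have $(\phi_i^kbo|\phi_i^+)_o\to\infty$ uniformly in $b\notin B_i$. So for a high power $g_i$ of $\phi_i$, and for $a\notin A_i$ and $b\notin B_i$, hyperbolicity gives $(a^{-1}o|g_ibo)_o\le R+O(1)$. Then $F(ag_i,b)-f(a)-f(g_ib)$ is bounded, and Lemma \ref{schottky} gives (H2).
\end{proof}

\subsection{Continuous pairings}\label{spair}

Let $\bar A$ and $B$ be cones, with vertices removed, whose projectivizations are compact and metrizable. Suppose that $G$ acts on them by homogeneous homeomorphisms. Let $\langle\cdot,\cdot\rangle:\bar A\times B\to[0,\infty)$ be continuous and homogeneous of degree one in each variable, with $\langle ag,b\rangle=\langle a,gb\rangle$. Assume that $\langle a_0,\cdot\rangle$ and $\langle\cdot,b_0\rangle$ are positive everywhere, and that $\langle a_0,b_0\rangle=1$. Set
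\[
A:=\{a\in\bar A:\langle a,\cdot\rangle>0\},\qquad F:=\log\langle\cdot,\cdot\rangle .
\]
Compactness gives the inequality in (H1), and therefore
\begin{equation}\label{norm}
f(g)\le\log\sup_{b\in B}\frac{\langle a_0,gb\rangle}{\langle a_0,b\rangle}\le f(g)+K .
\end{equation}
Call $\phi\in G$ \emph{north--south} if it fixes two points $[a^\pm]\in\mathbb P\bar A$ outside the orbit of $[a_0]$, and $[a\phi^k]\to[a^+]$ locally uniformly in $[a]\ne[a^-]$. Define $\tau(\phi)$ by $a^+\phi=e^{\tau(\phi)}a^+$.

\begin{prop}\label{ns}
Suppose that $\Gamma$ contains north--south elements $\phi_1,\dots,\phi_5$ such that the points $[a_i^-]$ are distinct and the sets $\{b\in B:\langle a_i^+,b\rangle=0\}$ are pairwise disjoint. Then the cross-ratio estimate in (H4) holds, and hence so does (H2). If $e\in\supp\mu^{*d}$, then $d\,\tau(\phi)$ is a period for every north--south $\phi\in\Gamma$.
\end{prop}

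\begin{proof}
Normalize so that $\langle a_i^+,b_0\rangle=1$. Choose disjoint open neighborhoods of the points $[a_i^-]$, and let $A_i$ be their preimages in $A$. By compactness, the sets $B_i:=\{b:\langle a_i^+,b\rangle<\gamma\langle a_0,b\rangle\}$ are pairwise disjoint for some $\gamma>0$. By uniform continuity of the normalized pairing,
\[
F(a\phi_i^k,b)-f(a\phi_i^k)-\log\langle a_i^+,b\rangle\longrightarrow0
\]
as $k\to\infty$, uniformly in $a\notin A_i$ and $b\notin B_i$. The last two terms cancel in a cross-ratio. So Lemma \ref{schottky} applies for every $\epsilon>0$, with $g_i$ a high power of $\phi_i$.

If $e\in\supp\mu^{*d}$ and $\phi\in\Gamma$, any two positive powers of $\phi^d$ lie in the support of a common convolution power. If $\phi$ is north--south, then for all $u,v\in\Gamma$,
\[
f(u\phi^{d(j+1)}v)-f(u\phi^{dj}v)\longrightarrow\log\frac{\langle a^+\phi^d,vb_0\rangle}{\langle a^+,vb_0\rangle}=d\,\tau(\phi).\qedhere
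\]
\end{proof}

To find five elements, we will use the following observation. A group containing two north--south elements with disjoint fixed pairs has no finite orbit in $\mathbb P\bar A$. By B.~H.~Neumann's lemma, each of its north--south elements then has five conjugates with pairwise disjoint fixed pairs.

\section{Limit theorems on mapping class groups}\label{s3}

\subsection{Background on geodesic currents}

We use the following results of Bonahon \cite{Bon88}. The space of projective geodesic currents on $S$ is compact, and closed curves are dense in it. Geometric intersection number extends to a continuous, symmetric, bilinear, $\Mod(S)$-invariant form $i$ on currents. The Liouville current $L_\rho$ satisfies $i(L_\rho,c)=l_\rho(c)>0$ for all nonzero currents $c$.

Let $\Mod(S)$ also act on the right, by $a\Phi:=\Phi^{-1}a$. A pseudo-Anosov element $\phi$ with stretch factor $e^\tau$ has measured laminations $a^\pm$ with $a^\pm\phi=e^{\pm\tau}a^\pm$.

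A current with zero intersection with $a^+$ is a multiple of $a^+$, and likewise for $a^-$; compare \cite[Proposition 3.1]{Uya15}. Indeed, its support consists of leaves and of diagonals of complementary ideal polygons. The diagonals are countable in number and nonclosed, so they carry no mass, and unique ergodicity applies.

It follows that $\phi$ is north--south on projective currents, because
\[
\frac{i(a\phi^k,a^+)}{i(a\phi^k,a^-)}=e^{-2k\tau}\,\frac{i(a,a^+)}{i(a,a^-)}
\]
tends to $0$ locally uniformly in $[a]\ne[a^-]$.

For the local limit theorem only, we need the following recent result.

\begin{theo}[Choi--Kim {\cite[Theorem 1.1]{CK26}}]\label{ck}
If a subgroup of $\Mod(S)$ contains two independent pseudo-Anosov elements, then the logarithms of the stretch factors of its pseudo-Anosov elements generate a dense subgroup of $\R$.
\end{theo}

\subsection{Proof of Theorem \ref{mod}}

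Apply Section \ref{spair} with $\bar A=B$ the cone of nonzero currents, with pairing $i$, and with $a_0=L_\rho$ and $b_0=L_\rho/i(L_\rho,L_\rho)$. Then $Y_n(c)$ has the law of $Y_n^{a_0,c}$.

By Thurston's formula \cite{Thu}, the middle term of \eqref{norm} is the Lipschitz distance from $\rho$ to $g^{-1}.\rho$. On a thick part of Teichm\"uller space, this differs from $d_{\mathcal T}$ by a bounded amount \cite[Theorem B]{CR07}. Hence $f(g)=d_{\mathcal T}(g.\rho,\rho)+O(1)$. In particular (H1) and (H3) hold, the two definitions of $\lambda$ agree, and the two definitions of $\omega$ agree up to a bounded factor.

Five pseudo-Anosov elements of $\Gamma$ with pairwise disjoint fixed pairs satisfy the assumptions of Proposition \ref{ns}. This gives (H2) and, with Theorem \ref{ck}, also (H4). Since $e\in\Gamma$ and $\lambda>0$, we have $\sigma>0$, and Theorem \ref{gen} applies. A bounded change in $f(Z_n)$ changes the error by $O(n^{-1/2})$, so (i) and (ii) hold for the displacement too.\qed

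\section{Limit theorems on $\Out(F_N)$}\label{s4}

\subsection{Background on trees and currents}

Let $\overline{cv}_N$ be the cone of nontrivial minimal very small $F_N$-trees. Both this cone and the cone of nonzero currents on $F_N$ are projectively compact. Kapovich--Lustig \cite{KL09} constructed a continuous invariant pairing between them, homogeneous in the tree and linear in the current. If $\eta_w$ is the counting current of $w$, then $\langle a,\eta_w\rangle$ is the translation length of $w$ in the tree $a$. We use the following results.
\begin{enumerate}
\item[(a)] Every fully irreducible $\phi$ is north--south on $\mathbb P\overline{cv}_N$, and $e^{\tau(\phi)}$ is its stretch factor (Levitt--Lustig \cite{LL03}).
\item[(b)] If $\phi$ is also atoroidal, exactly one projective current pairs to zero with its attracting tree $a^+$. Moreover, $[a^+]$ is the only projective tree pairing to zero with that current (Kapovich--Lustig \cite{KL10}).
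\item[(c)] Suppose that $\phi$ is induced by a pseudo-Anosov homeomorphism of a surface with one boundary component. Then $a^+$ is dual to one of its invariant measured laminations. The currents pairing to zero with $a^+$ are the nonnegative combinations of that lamination and the boundary current $\eta_\partial$ (Uyanik \cite[Corollary C]{Uya15}).
\item[(d)] A subgroup containing a fully irreducible element either contains an atoroidal fully irreducible element, or is geometric (Uyanik \cite[Theorem D]{Uya15}).
\end{enumerate}

\begin{lemma}\label{boundary}
Assume that $\Gamma$ is geometric, and let $\mathcal W$ be as in Theorem \ref{out}. Then the closure $\overline{\mathcal W}$ of $\{[\eta_w]:w\in\mathcal W\}$ does not contain $[\eta_\partial]$.
\end{lemma}

\begin{proof}
In a standard basis of $\pi_1\Sigma$, the Whitehead graph of the boundary word is a circle through all $2N$ vertices. If $[\eta_w]$ is close to $[\eta_\partial]$, the Whitehead graph of $w$ contains this circle. It is then connected and has no cut vertex, so $w$ is not primitive, by Whitehead's lemma.

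For the other classes, give $\Sigma$ a hyperbolic metric with geodesic boundary, and fix an embedded collar of the boundary. A nonperipheral closed geodesic passing within $\epsilon$ of the boundary winds into the collar and out again. The number of self-intersections so created tends to infinity as $\epsilon\to0$. Thus the geodesics with self-intersection number at most $q$ avoid a fixed neighborhood of the boundary, and so do the supports of their limit currents.
\end{proof}

\subsection{Proof of Theorem \ref{out}}

Apply Section \ref{spair} with $G=\Gamma$ and $\bar A=\overline{cv}_N$. Let $a_0$ be the Cayley tree of the chosen basis $x_1,\dots,x_N$. Let $b_0$ be the normalized sum of the currents of the $k:=N(N+1)/2$ primitive elements $x_i$ and $x_ix_j$ ($i<j$). If all these elements were elliptic in a tree, $F_N$ would fix a point, by Serre's lemma. So $\langle\cdot,b_0\rangle$ is positive.

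If $\Gamma$ is not geometric, let $B$ consist of all nonzero currents. By (d), $\Gamma$ contains an atoroidal fully irreducible element. By (a) and (b), five conjugates of it with pairwise disjoint fixed pairs satisfy the assumptions of Proposition \ref{ns}.

If $\Gamma$ is geometric, let $B$ consist of the nonzero sums of at most $k$ currents whose projective classes lie in $\overline{\mathcal W}$. This cone is $\Gamma$-invariant and projectively compact, and it contains $b_0$. It does not contain $\eta_\partial$: each summand would be a multiple of $\eta_\partial$, contrary to Lemma \ref{boundary}. Choose five fully irreducible elements of $\Gamma$ with pairwise disjoint fixed pairs. By (c), the zero sets of their attracting trees meet pairwise only in multiples of $\eta_\partial$. So Proposition \ref{ns} applies again.

In both cases (H2) holds, and $Y_n(w)$ has the law of $Y_n^{a_0,\eta_w}$. The Lipschitz distance is the logarithm of the largest ratio of lengths, and this ratio is attained on a primitive class \cite{FM11}. So \eqref{norm} gives $f(g)=d_{CV_N}(g.o,o)+O(1)$. On a thick part of outer space, $d_{CV_N}$ is symmetric up to a bounded factor \cite{AKB12}. This gives (H1) and (H3), and shows that $\ell$ is comparable to $\kappa$. The number $\sigma$ depends only on $f$ and $\mu$, and it is positive because $e\in\Gamma$ and $\lambda>0$. Theorem \ref{gen} now gives (i) and (ii), for lengths and for the displacement.

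For (iii), it remains to check that the periods generate a dense subgroup. Under the hypothesis on stretch factors, this follows from (a) and Proposition \ref{ns}.

If instead $\Gamma$ has finite index, it contains a nontrivial power $g$ of the transvection $x_1\mapsto x_1x_2$. Fix $u,v\in\Gamma$ and $w\in F_N$. The class $ug^jv(w)$ is represented by a fixed product of constant words and of powers $y^{\pm j}$ of one element $y$. Merge the powers that are separated, cyclically, by words commuting with $y$. The remaining cancellation is bounded, so $\|ug^jv(w)\|=\alpha j+O(1)$ for some $\alpha\ge0$. Summing over the terms of $b_0$ gives $e^{f(ug^jv)}=\alpha'j+O(1)$, and $\alpha'>0$ because the action on outer space is proper. Choosing $d$ with $e\in\supp\mu^{*d}$, we get
\[
f(ug^{pdj}v)-f(ug^{dj}v)\longrightarrow\log p
\]
for every integer $p\ge1$. Thus $\log2$ and $\log3$ are periods, and (H4) holds.\qed

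\end{document}
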